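\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\vep}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
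\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Laurent expansions with arbitrary poles]{Laurent expansions for multivariate meromorphic germs with arbitrary poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Paycha and Zhang constructed Laurent expansions for meromorphic germs with linear poles. We remove the hypothesis on the poles. Once certain normalizations are fixed, every meromorphic germ on a Hermitian space is, in a unique way, a holomorphic germ plus a finite sum of polar terms indexed by irreducible analytic germs. The expansion is linear, continuous and unitarily equivariant, and it creates no new poles. All of its terms are multiplicative on germs in orthogonal variables, and for linear poles it gives back the decomposition of Guo, Paycha and Zhang. The proof rests on a functorial splitting of regular holonomic $\DD$-modules that is compatible with external products. In three or more variables, we show that no such expansion can commute with derivatives or preserve the multiplicities of all denominators.
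\end{abstract}

\subjclass[2020]{32A20, 32A27, 32C38}
\keywords{meromorphic germs, Laurent expansions, partial fractions, holonomic modules, locality}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct Laurent expansions for all meromorphic germs in several variables.

In one variable, a meromorphic germ at zero is, in exactly one way, a holomorphic germ plus a finite combination of derivatives of $1/z$. Let now $\OO\subset\MM$ be the holomorphic and the meromorphic germs at zero on a complex vector space $V$. Guo, Paycha and Zhang \cite[\S1]{GPZ} raised two problems:
\begin{enumerate}
\item to single out a complement of $\OO$ in $\MM$;
\item to find building blocks for this complement, in terms of which each germ has a Laurent expansion.
\end{enumerate}
They solved both for germs with linear poles and left the general case open. Given an inner product, their building blocks are the germs
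\begin{equation}\label{eq:gpz}
\frac{h(\ell_1,\dots,\ell_m)}{L_1^{s_1}\cdots L_k^{s_k}},\qquad s_1,\dots,s_k\geq1,
\end{equation}
where $h$ is holomorphic, the linear forms $L_j$ are independent, and the linear forms $\ell_i$ are orthogonal to the $L_j$. A germ with linear poles is a holomorphic germ plus a sum of such fractions, and the sum is unique once a suitable family of cones is fixed \cite[\S4]{GPZ}. It follows that these germs are graded by the subspace $\{L_1=\dots=L_k=0\}$ and by the p-order $s_1+\dots+s_k$ \cite[Theorem 5.3]{GPZ}. It also follows that the holomorphic part is multiplicative on germs in orthogonal variables, which is the property used in renormalization.

For a fixed hyperplane arrangement, related decompositions are due to Brion and Vergne \cite{BrV} and to Berline and Vergne \cite{BV}. Dahmen, Paycha and Schmeding \cite{DPS} proved that the splitting of \cite{GPZ} is topological, and its multiplicative structure is studied in \cite{GPZ2}. All these works assume linear poles. For rational functions with general denominators there is the partial fraction decomposition of Le\u{\i}nartas \cite{Le}, which is not unique. Heller and von Manteuffel \cite{HM} obtain uniqueness from a Gr\"obner basis attached to a fixed list of denominators, but their terms may acquire spurious poles from that list. See also \cite{dKY} for linear denominators.

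We replace subspaces by irreducible analytic germs $Z$ at zero. Our main result (Theorems~\ref{thm:laurent} and~\ref{thm:main}) provides, for every Hermitian space $V$, a decomposition of the whole field of meromorphic germs,
$$\MM=\bigoplus_{Z}\ \bigoplus_{p\geq\codim Z}\MM_Z^p,$$
in which the summand for $Z=V$ is $\OO$. It has the following properties.
\begin{itemize}
\item On germs with linear poles it is the decomposition of \cite{GPZ}.
\item Every component of a germ $f$ is obtained by applying a differential operator to $f$, so it has no new poles. The component on $Z$ is a sum of fractions with at most $\codim Z$ distinct irreducible factors in the denominator, all vanishing on $Z$.
\item The expansion of a product of germs in orthogonal variables is the product of the expansions, term by term.
\item The projections are continuous and unitarily equivariant.
\item For each $g\neq 0$ in $\OO$, finitely many germs play the role of $1/z$. Every element of $\OO[1/g]$ is, in a unique way, a holomorphic germ plus a sum of ``reduced'' differential operators applied to them.
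\end{itemize}
For nonlinear poles the decomposition depends on normalizations, which are chosen once for all germs and all dimensions. The properties above do not determine it (Example~\ref{ex:choice}). We work over $\C$, and for nonlinear poles we make no claim about smaller fields of coefficients.

We now outline the construction. The ring $\OO[1/g]$ has finite length as a module over the ring $\DD$ of differential operators. For a hyperplane arrangement, its composition factors are supported on the intersections of the hyperplanes (compare \cite{AB}). In general we want to lift the composition factors to linear subspaces of $\OO[1/g]$, consistently in $g$. Lifting idempotents, as in the Wedderburn--Malcev theorem, gives such subspaces abstractly. The difficulty is to make them compatible with the infinitely many orthogonal decompositions of $V$ at once.

In Section~\ref{sec:simple} we prove that a simple module factors uniquely along orthogonal subspaces. In Section~\ref{sec:norm} we use this to choose a presentation of each simple module, and a normalization for the extensions between each pair of simple modules, in a way that ignores the factors common to the pair. In Section~\ref{sec:laurent} we show that these data, which involve only two simple modules at a time, determine a splitting of every module. This step adapts Kuranishi's gauge fixing \cite{Ku} to iterated extensions, whose description by twisted complexes can be found in \cite[\S7]{Ke}. In Section~\ref{sec:grading} we derive the properties listed above and disprove two natural strengthenings.

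\section{Simple modules and their orthogonal factors}\label{sec:simple}

\subsection{Preliminaries}
Throughout, $V$ is a finite dimensional Hermitian space, and germs are taken at zero. We write $\OO(V)$, $\MM(V)$, $\DD(V)$ for the germs of holomorphic functions, meromorphic functions and differential operators, and we omit $V$ when possible. Direct sums of subspaces of $V$ are always orthogonal. For $V=A\oplus B$, the external product is
$$N\boxtimes N'=\OO(V)\ot_{\OO(A)\ot\OO(B)}(N\ot N').$$

We use the following classical facts. The existence of sections is a consequence of the division theorem.
\begin{itemize}
\item[(O)] \cite{GR,Ga} A finitely generated $\OO$-module is a nuclear Silva space for the quotient topology of any presentation. Module homomorphisms are continuous, the injective ones are closed embeddings, and the surjective ones have continuous $\C$-linear sections. The external product of two such modules is their completed tensor product.
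\end{itemize}
In particular $\boxtimes$ is exact. We call a $\C$-linear map between arbitrary $\OO$-modules {\bf continuous} if it maps each finitely generated submodule continuously into a finitely generated submodule. Differential operators act continuously on $\DD$-modules. By (O), the tensor product of two continuous maps $u,u'$ has a unique continuous extension $u\boxtimes u'$.

From now on, a {\bf module} on $V$, without further qualification, is the stalk at zero of a regular holonomic $\DD$-module. We need the following results, of which the second comes from the Riemann--Hilbert correspondence; see \cite{KK,Ka,Me,BBD} and the book \cite{Bj}.
\begin{itemize}
\item[(D1)] Modules have finite length. Subquotients and external products of modules are modules. For $g\neq0$, $\OO[1/g]$ is a module.
\item[(D2)] The simple modules are the minimal extensions of irreducible local systems $\LL$ on $Z_\reg\setminus Y$ in a small ball, where $Z$ is an irreducible analytic germ and $Y\subsetneq Z$ is analytic. The germ $Z$ is the support. Up to enlarging $Y$, the module and $\LL$ determine each other. Minimal extension commutes with external products and with inverse images by submersions.
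\end{itemize}
By the local conic structure of analytic sets, small balls and products of small balls give the same fundamental groups. Thus an external product of simple modules is simple and determines its factors up to isomorphism. The endomorphisms of a simple module are scalars.

Removing an analytic set of codimension two from a manifold does not change its fundamental group. So $Y$ can be taken to be the union of the irreducible germs $Y_j\not\subset Z_{\rm sing}$ of codimension one in $Z$ around which $\LL$ has nontrivial monodromy. We call these the {\bf branch divisors}.

The two basic simple modules are $\OO(V)$ and $\delta(V):=\DD/\DD V^*$. The latter is supported at zero and is free of rank one over the ring $\Sym V$ of operators with constant coefficients.

\subsection{Unique factorization}

\begin{defn}
Let $S$ be a simple module on $V$. A subspace $A$ {\bf splits} $S$ if $S\cong S_A\boxtimes S_{A^\perp}$ for simple modules $S_A$ on $A$ and $S_{A^\perp}$ on $A^\perp$. We call $S$ {\bf prime} if only $0$ and $V$ split it and it is isomorphic neither to $\OO(V)$ nor to $\delta(V)$.
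\end{defn}

The next result is an analogue of de Rham's decomposition theorem. Its second step follows the classical proof that quaternionic submanifolds are totally geodesic.

\begin{prop}\label{pp:factor}
For every simple module $S$ there is a unique decomposition $V=V_+\oplus V_-\oplus V_1\oplus\dots\oplus V_r$, up to the order of the $V_i$, such that
$$S\cong\OO(V_+)\boxtimes\delta(V_-)\boxtimes S_1\boxtimes\dots\boxtimes S_r$$
with $S_i$ prime on $V_i$, and such that the subspaces splitting $S$ are exactly the sums $A_+\oplus A_-\oplus\bigoplus_{i\in I}V_i$ with $A_\pm\subset V_\pm$ and $I\subset\{1,\dots,r\}$.
\end{prop}

\begin{proof}
Let $\fA(S)$ be the $*$-algebra of those $a\in\End V$ for which $a$ and $a^*$ preserve the tangent spaces of $Z$ and of every branch divisor at all regular points near zero.

\emph{Step 1: a subspace $A$ splits $S$ if and only if its orthogonal projection $p$ lies in $\fA(S)$.}
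If $A$ splits $S$, then $Z$ and the branch divisors are products, so $p\in\fA(S)$.

Conversely, suppose that $p$ preserves the tangent spaces of an irreducible germ $X$. The ranks of $p$ and $1-p$ on $T_xX$ add up to $\dim X$, so they are locally constant. By the rank theorem, near a regular point $X$ is the product of its two images. Hence $(x,y)\mapsto px+(1-p)y$ maps a nonempty open subset of $X\times X$ into $X$. By irreducibility it maps all of $X\times X$ into $X$. Since $0\in X$, we get $X=(X\cap A)\times(X\cap A^\perp)$.

So if $p\in\fA(S)$, then $Z=Z'\times Z''$, and each branch divisor has the form $Y'\times Z''$ or $Z'\times Y''$. The complement of the branch divisors in $Z_\reg$ is then a product. An irreducible finite dimensional representation of a product of groups is a tensor product, so $A$ splits $S$ by (D2).

In this situation $\fA(S_A)=p\,\fA(S)\,p$. Applying this to the minimal central projections of $\fA(S)$, we write $S$ as a product of simple modules whose algebras are full matrix algebras.

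\emph{Step 2: if $\fA(S)\cong M_m(\C)$ with $m\geq2$, then $S$ is $\OO(V)$ or $\delta(V)$.}
The tangent spaces of $Z$ and of the branch divisors are $\fA(S)$-modules, so their dimensions are divisible by $m$. Hence there is no branch divisor. Let $\beta$ be the second fundamental form of $Z_\reg$: for holomorphic tangent fields $v,w$, it is the derivative of $w$ along $v$, taken in $V/TZ$. It is symmetric, and $\beta(v,aw)=a\beta(v,w)$ for $a\in\fA(S)$. Therefore
$$ab\,\beta(v,w)=\beta(av,bw)=ba\,\beta(v,w),\qquad a,b\in\fA(S).$$
At each point, the values of $\beta$ span an $M_m(\C)$-module killed by all commutators, so $\beta=0$. Thus $Z$ is a linear subspace, $\LL$ is trivial, and $\fA(S)=\End Z\times\End Z^\perp$. This forces $Z=V$ or $Z=0$.

Every factor found in Step 1 is therefore prime, or of the form $\OO$ or $\delta$. Since $\fA(\OO(A))=\fA(\delta(A))=\End A$, each of the last two kinds occurs at most once. So $\fA(S)=\End V_+\times\End V_-\times\C^r$, and Step 1 gives the list of splitting subspaces. This list determines $\fA(S)$, hence its center, which proves uniqueness.
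\end{proof}

\subsection{Symmetries}
An {\bf isomorphism} from $(V,S)$ to $(V',S')$ is a unitary map $k\colon V\to V'$ together with an isomorphism $k_*S\cong S'$. Isomorphisms of triples $(V,S,T)$ are defined in the same way. We write $\Aut(S)$ and $\Aut(S,T)$ for the automorphism groups. A construction is {\bf natural} if it is compatible with all isomorphisms. To make a natural choice, it suffices to make an invariant choice for one object in each isomorphism class.

\begin{lemma}\label{lem:aut}
Let $S$ and $T$ be simple modules on $V$. Then $\Aut(S)$ is the product of the positive scalars and a compact Lie group $K$. The module $S$ is a union of $K$-stable finitely generated $\OO$-submodules, on which $K$ acts continuously with smooth orbit maps. An element of the Lie algebra of $K$ acts on $S$ as $\theta+a$, where $\theta$ is the vector field by which it acts on $\OO$ and $a\in\C$. The same statements hold for $\Aut(S,T)$ acting on $S$ and on $T$, with pairs of positive scalars.
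\end{lemma}

\begin{proof}
Let $H\subset U(V)$ be the stabilizer of $Z$ and of the union $Y$ of the branch divisors. It contains the image of $\Aut(S)$. Since ideals of $\OO$ are closed, $H$ is closed and its complexification $H_\C\subset GL(V)$ preserves both germs.

Consider the inverse images of $S$ under the two submersions $H_\C\times V\to V$ given by $(k,v)\mapsto k^{-1}v$ and $(k,v)\mapsto v$. Near $(1,0)$ they are minimal extensions of local systems on $H_\C\times(Z_\reg\setminus Y)$ which agree over $k=1$. So there is a unique isomorphism between them near $(1,0)$ that is the identity over $k=1$. Its restrictions to the fibers give elements $(k,\alpha_k)\in\Aut(S)$ for $k\in H$ near $1$.

This isomorphism sends the inverse image of $s\in S$ to an element of $\OO_{H_\C,1}\boxtimes S$. Thus $k\mapsto\alpha_ks$ is, near $1$, an analytic map into a finitely generated $\OO$-submodule. The isomorphism commutes with the vector fields of $H_\C$, so the derivatives of this map at $1$ are the elements $\theta s$.

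The kernel of $\Aut(S)\to H$ is $\C^*$ and its image is open, hence compact. The local section $\alpha$ makes $\Aut(S)$ a Lie group, which is a central extension of a compact group by $\R_{>0}$. Such an extension splits, and this defines $K$. By compactness, each $K$-orbit generates a finitely generated $\OO$-module. On such a module, each element of $K$ and each orbit map is continuous, so the action is continuous by the Banach--Steinhaus theorem. Finally, $\Aut(S,T)$ is the fiber product of $\Aut(S)$ and $\Aut(T)$ over $U(V)$.
\end{proof}

In particular, continuous linear maps can be averaged over $K$, and the averages are continuous.

\section{Reduced operators and normalizing spaces}\label{sec:norm}

All the choices on which the expansions depend are made in this section.

\subsection{Reduced operators}
We grade $\DD=\bigoplus_{q\geq0}\OO\ot\Sym^qV$ by writing the coefficients on the left.

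\begin{prop}\label{pp:pres}
One can attach to every simple module $S$, in a natural way,
\begin{enumerate}
\item a nonzero finite dimensional subspace $E_S\subset S$ and a continuous projection $\rho_S\colon S\to E_S$,
\item a finite dimensional subspace $R_S\subset\DD\ot E_S$ generating the kernel of the action map $\mu\colon\DD\ot E_S\to S$,
\item a continuous section $\sigma_S$ of $\mu$, with graded image, such that $\sigma_S(e)=1\ot e$ for $e\in E_S$,
\end{enumerate}
so that whenever $S=S'\boxtimes S''$,
\begin{equation}\label{eq:prod}
\begin{gathered}
E_S=E_{S'}\ot E_{S''},\qquad R_S=(R_{S'}\ot E_{S''})\oplus(E_{S'}\ot R_{S''}),\\
\rho_S=\rho_{S'}\boxtimes\rho_{S''},\qquad\sigma_S=\sigma_{S'}\boxtimes\sigma_{S''}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
For $\OO(V)$ we take
$$E=\C1,\qquad R=\{\partial_v\ot1\mid v\in V\},\qquad\rho(h)=h(0),\qquad\sigma(h)=h\ot1.$$
For $\delta(V)$, with its generator $e$ and with $P\in\Sym V$, we take
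$$E=\C e,\qquad R=V^*\ot e,\qquad\rho(Pe)=P(0)e,\qquad\sigma(Pe)=P\ot e.$$
These data are natural and satisfy \eqref{eq:prod}.

Let $S$ be prime and let $K$ be as in Lemma~\ref{lem:aut}. If $F$ is a finitely generated $\OO$-module with a continuous action of $K$, its $K$-finite vectors are dense. They therefore map onto $F/V^*F$, and by Nakayama's lemma $F$ is generated by a $K$-stable finite dimensional subspace. Applied to a nonzero $F\subset S$, this gives $E_S$. The kernel of $\mu$ is generated by its elements of order at most $q$, for large $q$, and the same argument gives $R_S$.

Let $F_q=\DD_{\leq q}E_S$ and $F_{-1}=0$. By (O) and averaging, the surjection $\OO\ot\Sym^qV\ot E_S\to F_q/F_{q-1}$ has a continuous equivariant section $\tau_q$. By the Hahn--Banach theorem and averaging, there is a continuous equivariant projection $\rho\colon F_0\to E_S$. We replace $\tau_0$ by $s\mapsto1\ot\rho s+\tau_0(s-\rho s)$, and define inductively
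$$\sigma_S(s)=\tau_q[s]+\sigma_S\big(s-\mu\tau_q[s]\big),\qquad s\in F_q.$$
The image of $\sigma_S$ is the direct sum of the images of the $\tau_q$, so (c) holds. We let $\rho_S(s)$ be the image under $\rho\mu$ of the degree zero part of $\sigma_S(s)$.

For general $S$ we apply \eqref{eq:prod} to the factors in Proposition~\ref{pp:factor}. The sum defining $R_S$ is direct because $\mu$ is injective on $1\ot E_S$, and it generates $\ker\mu$ because $\boxtimes$ is exact. An isomorphism of simple modules matches their factors, and it is a product of isomorphisms of the factors since endomorphisms are scalar. So the data are natural. The list of splitting subspaces shows that \eqref{eq:prod} holds for every factorization.
\end{proof}

\begin{defn}
The elements of $\sigma_S(S)$ are the {\bf reduced operators} of type $S$. Their grading defines a grading $S=\bigoplus_{q\geq0}S^q$.
\end{defn}

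The projections $S\to S^q$ are continuous, and $(S')^{q'}\ot(S'')^{q''}\subset(S'\boxtimes S'')^{q'+q''}$.

\subsection{Normalizing spaces}
For a simple module $S$ and any module $N$, put
$$C^0(S,N)=\Hom_\C(E_S,N),\qquad C^1(S,N)=\Hom_\C(R_S,N).$$
We extend each $\phi\in C^0(S,N)$ to a $\DD$-linear map $\DD\ot E_S\to N$, and we let $d\phi\in C^1(S,N)$ be its restriction to $R_S$. Then $\ker d=\Hom_\DD(S,N)$. We write $\iota\in C^0(S,S)$ for the inclusion of $E_S$.

\begin{lemma}\label{lem:proj}
For simple modules $S$ and $T$ there is an $\Aut(S,T)$-equivariant linear projection of $C^1(S,T)$ onto $dC^0(S,T)$.
\end{lemma}

\begin{proof}
Let $K\subset\Aut(S,T)$ be as in Lemma~\ref{lem:aut}. An element $\xi$ of its Lie algebra acts on $S$ and $T$ as $\theta+a$ and $\theta+b$. Put $\chi(\xi)=b-a$. Since $E_S$ is stable under $K$, it is stable under $\theta$, and for $\phi\in C^0$ and $e\in E_S$ we have
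$$(\xi\phi)(e)=\chi(\xi)\phi(e)+\phi(\theta\ot e-1\ot\theta e).$$
The element $\theta\ot e-1\ot\theta e$ lies in $\ker\mu=\DD R_S$. Hence $\xi-\chi(\xi)=h_\xi d$ on $C^0$, where $h_\xi\colon C^1\to C^0$ is a matrix of differential operators.

Let $\Omega=\sum\xi_j^2$ be the Casimir operator of a bi-invariant metric on $K$, and let $\lambda=\sum\chi(\xi_j)^2$. Then
$$\Omega-\lambda=hd\quad\text{on }C^0,\qquad\text{where }h=\sum_j\big(\xi_j+\chi(\xi_j)\big)h_{\xi_j}.$$
Since $\Omega$ and $d$ commute with $K$, we may replace $h$ by its average over $K$.

On the compact manifold $K$, the operator $\Omega-\lambda$ is bi-invariant and elliptic. The orthogonal projection $\Pi$ onto its kernel is convolution with a finite combination of characters. Its Green operator $\Gamma$ is convolution with an integrable class function. Both convolutions act equivariantly on $C^0$ and $C^1$, and $\Gamma(\Omega-\lambda)=1-\Pi$ there, because orbit maps are smooth.

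The space $\Pi C^1$ is a sum of finite dimensional representations of $K$. So it has an equivariant linear projection $Q$ onto $d\Pi C^0$. The map $d\Gamma h+Q\Pi$ takes values in $dC^0$, and it sends $d\phi$ to $d(1-\Pi)\phi+d\Pi\phi=d\phi$.
\end{proof}

We will not need this projection to be continuous.

\begin{defn}
A subspace $B$ is {\bf common} to the simple modules $S$ and $T$ if it splits both and $S_B\cong T_B$.
\end{defn}

Put $W_\pm=V_\pm(S)\cap V_\pm(T)$ and $W=W_+\oplus W_-$. Let $V_1,\dots,V_t$ be the subspaces that carry isomorphic prime factors of $S$ and $T$, and put $V_I=\bigoplus_{i\in I}V_i$. By Proposition~\ref{pp:factor}, the common subspaces are the sums
\begin{equation}\label{eq:common}
B=B_+\oplus B_-\oplus V_I,\qquad B_\pm\subset W_\pm,\quad I\subset\{1,\dots,t\}.
\end{equation}

For such a $B$, let $A=B^\perp$ and identify $S_B$ and $T_B$ with one module $X$. We define
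$$i_B\colon C^\bullet(S_A,T_A)\to C^\bullet(S,T),\qquad\vep_B\colon C^\bullet(S,T)\to C^\bullet(S_A,T_A)$$
as follows. The map $i_B$ sends $c$ to $c\ot\iota$, which in degree one is extended by zero on $E_{S_A}\ot R_X$. To define $\vep_Bc$, we first restrict $c$ to $R_{S_A}\ot E_X$ if the degree is one. We then compose with $1\boxtimes\rho_X$, take the partial trace over $E_X$, and divide by $\dim E_X$.

Neither map depends on the identification. Both commute with $d$, because $d\iota=0$ and $1\boxtimes\rho_X$ is $\DD(A)$-linear. We have $\vep_Bi_B=1$. For orthogonal common subspaces $B$ and $B'$, Eq.~\eqref{eq:prod} gives
\begin{equation}\label{eq:ie}
i_Bi_{B'}=i_{B\oplus B'},\qquad\vep_B\vep_{B'}=\vep_{B\oplus B'},\qquad\vep_Bi_{B'}=i_{B'}\vep_B.
\end{equation}

\begin{prop}\label{pp:gauge}
One can attach to every pair of simple modules $S,T$ on the same space, in a natural way, a subspace $G(S,T)$ such that
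$$C^1(S,T)=dC^0(S,T)\oplus G(S,T)$$
and such that, for every common subspace $B$,
\begin{equation}\label{eq:spect}
i_B\,G(S_{B^\perp},T_{B^\perp})\subset G(S,T).
\end{equation}
\end{prop}

\begin{proof}
We first treat the pairs with $W=0$. By \eqref{eq:ie}, the maps $i_{V_j}\vep_{V_j}$, $1\leq j\leq t$, are commuting idempotents of the complex $C^\bullet(S,T)$. Let $\bar C^\bullet(S,T)$ be their common kernel, which is the whole complex if $t=0$. Their joint eigenspace decomposition is
$$C^\bullet(S,T)=\bigoplus_{I\subset\{1,\dots,t\}}i_{V_I}\,\bar C^\bullet(S_{V_I^\perp},T_{V_I^\perp}).$$
The projection onto $\bar C^\bullet(S,T)$ is equivariant. Composing it with the projection of Lemma~\ref{lem:proj}, we obtain an invariant complement $\bar G(S,T)$ of $d\bar C^0(S,T)$ in $\bar C^1(S,T)$. We choose these complements naturally and set
$$G(S,T)=\bigoplus_Ii_{V_I}\,\bar G(S_{V_I^\perp},T_{V_I^\perp}).$$
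This is a natural complement of $dC^0$, and \eqref{eq:spect} follows from \eqref{eq:ie}.

Now let $W$ be arbitrary and put $A=W^\perp$. The pair $(S_A,T_A)$ is of the kind just treated. Let $w_j$ and $z_k$ be linear coordinates on $W_+$ and $W_-$. For $e\in E_S$, the elements $\partial_{w_j}\ot e$ and $z_k\ot e$ lie in $R_S$. As in the Poincar\'e lemma, we define $\eta\colon C^1(S,T)\to C^0(S,T)$ by
$$(\eta c)(e)=\sum_jw_j\,c(\partial_{w_j}\ot e)-\sum_k\partial_{z_k}c(z_k\ot e).$$
This map does not depend on the coordinates. It satisfies $\vep_W\eta=0$, $\eta\,i_W=0$ and
$$\eta d\phi=\nu\phi,\qquad\text{where }\nu=\sum_jw_j\partial_{w_j}-\sum_k\partial_{z_k}z_k.$$
An element of $T=T_A\boxtimes\OO(W_+)\boxtimes\delta(W_-)$ is a convergent series in $w$ and a polynomial in $\partial_z$, with coefficients in $T_A$. The operator $\nu$ multiplies the coefficient of $w^\alpha\partial_z^\beta$ by $|\alpha|+|\beta|$. Hence on $C^0(S,T)$ the kernel of $\nu$ is the image of $i_W$, and $\nu$ is bijective on $\ker\vep_W$. We set
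$$G(S,T)=\{c\in C^1(S,T)\mid\eta c=0,\ \vep_Wc\in G(S_A,T_A)\}.$$

Given $c\in C^1(S,T)$, choose $\phi\in\ker\vep_W$ with $\nu\phi=\eta c$, and choose $\psi$ with $\vep_Wc-d\psi\in G(S_A,T_A)$. Then $c-d\phi-di_W\psi\in G(S,T)$. Conversely, suppose that $d\phi\in G(S,T)$. Then $\nu\phi=0$, so $\phi=i_W\psi$. Moreover $d\psi\in G(S_A,T_A)$, so $d\psi=0$ and $d\phi=0$. Thus $G(S,T)$ is a complement of $dC^0(S,T)$.

Finally, let $B$ be as in \eqref{eq:common} and let $c\in G(S_{B^\perp},T_{B^\perp})$. Since $i_Bc$ vanishes on the relations coming from $B$, we have $\eta i_Bc=i_B\eta c=0$. By \eqref{eq:ie} we also have $\vep_Wi_Bc=i_{V_I}\vep_{W\cap B^\perp}c$, and this lies in $G(S_A,T_A)$ by the first case. This proves \eqref{eq:spect}.
\end{proof}

We call the $G(S,T)$ the {\bf normalizing spaces}. From now on we fix the data constructed in Propositions~\ref{pp:pres} and~\ref{pp:gauge}.

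\section{Laurent expansions of meromorphic germs}\label{sec:laurent}

We first split an arbitrary module and then pass to meromorphic germs.

\subsection{Normal frames}
On each space we fix one representative of each isomorphism class of simple $\DD$-modules. By naturality, this choice is immaterial. For $\phi\in C^0(S,N)$ we put
$$\wt\phi=\phi\circ\sigma_S\colon S\to N.$$
This is a continuous linear map with $\wt\phi\iota=\phi$.

\begin{defn}
A {\bf frame} of a module $N$ is a sequence $\phi_j\in C^0(S_j,N)$, $1\leq j\leq n$, with the following property. If $N_j$ is the submodule generated by the images of $\phi_1,\dots,\phi_j$, then $N_n=N$ and each $\phi_j$ induces an isomorphism $S_j\cong N_j/N_{j-1}$. The frame is {\bf normal} if
$$d\phi_j\in\sum_{i<j}\wt\phi_i\circ G(S_j,S_i)\qquad\text{for all }j.$$
\end{defn}

For any frame we have $N=\bigoplus_i\wt\phi_i(S_i)$. The coordinate maps $N\to S_i$ are continuous: the last one is the quotient map, and the others are obtained from it by subtraction and induction. Likewise $C^\bullet(S,N)=\bigoplus_i\wt\phi_i\circ C^\bullet(S,S_i)$ as vector spaces. Since $\wt\phi_i$ is $\DD$-linear modulo $N_{i-1}$, the map $d$ is triangular:
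\begin{equation}\label{eq:tri}
d(\wt\phi_ix)\equiv\wt\phi_i\,dx\mod C^1(S,N_{i-1}),\qquad x\in C^0(S,S_i).
\end{equation}

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item Every module has a normal frame.
\item Let $(\phi_i)$ be a normal frame of $N$. If $\psi\in C^0(S,N)$ satisfies $d\psi\in\sum_i\wt\phi_i\circ G(S,S_i)$, then $\psi$ is a linear combination of the $\phi_i$ with $S_i=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on the length, a maximal proper submodule $N'$ has a normal frame $\phi_1,\dots,\phi_{n-1}$. Identify $N/N'$ with $S_n$ and lift $\iota$ to $\phi_n\in C^0(S_n,N)$. Then $d\phi_n\in C^1(S_n,N')$. By \eqref{eq:tri}, adding $\wt\phi_ix$ to $\phi_n$ changes the $i$-th component of $d\phi_n$ by $dx$ and leaves the higher components unchanged. Doing this for $i=n-1,\dots,1$ in turn, we bring each component into $G(S_n,S_i)$.

(b) Write $\psi=\sum_i\wt\phi_ix_i$, and let $j$ be the largest index with $x_j\neq0$. By \eqref{eq:tri} we have $dx_j\in G(S,S_j)$, so $dx_j=0$. Thus $x_j$ defines a nonzero homomorphism $S\to S_j$. Hence $S_j=S$ and $x_j=a\iota$ with $a\in\C$. Now $\psi-a\phi_j$ satisfies the same hypothesis, and we conclude by induction on $j$.
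\end{proof}

\begin{theorem}\label{thm:split}
Let $N$ be a module, and let $\FF_S(N)\subset C^0(S,N)$ be the span of the members $\phi_j$ with $S_j=S$ of a normal frame. This space does not depend on the frame, and its dimension is the multiplicity of $S$ as a composition factor of $N$. The map
\begin{equation}\label{eq:split}
\bigoplus_S\FF_S(N)\ot S\longrightarrow N,\qquad\phi\ot s\mapsto\wt\phi(s),
\end{equation}
is bijective and continuous, with continuous inverse. Moreover:
\begin{enumerate}
\item $u\circ\FF_S(N)\subset\FF_S(N')$ for every homomorphism $u\colon N\to N'$;
\item $\FF_S(N)\ot\FF_T(N')\subset\FF_{S\boxtimes T}(N\boxtimes N')$ for modules $N$ on $A$ and $N'$ on $B$;
\item the spaces $\FF_S(N)$ are compatible with unitary maps.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (a), fix normal frames $(\phi_j)$ of $N$ and $(\phi'_k)$ of $N'$. We show by induction on $j$ that $u\phi_j$ is a combination of the $\phi'_k$ with $S'_k=S_j$. Write $d\phi_j=\sum_{i<j}\wt\phi_ic_{ji}$ with $c_{ji}\in G(S_j,S_i)$. Then
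$$d(u\phi_j)=\sum_{i<j}\wt{u\phi_i}\,c_{ji}.$$
By the induction hypothesis this lies in $\sum_k\wt{\phi'_k}\circ G(S_j,S'_k)$, so Lemma~\ref{lem:frame}(b) applies. Taking $u=1$ shows that $\FF_S(N)$ does not depend on the frame. The statements on the dimension and on \eqref{eq:split} hold for any frame. Unitary maps carry normal frames to normal frames, which gives (c).

To prove (b), let $(\phi_j)$ be as above, and let $(\psi_l)$ be a normal frame of $N'$, with $d\psi_l=\sum_{k<l}\wt\psi_kc'_{lk}$ and $c'_{lk}\in G(T_l,T_k)$. The external product is exact and preserves simplicity. So the maps $\phi_j\ot\psi_l$, in lexicographic order, form a frame of $N\boxtimes N'$. By \eqref{eq:prod} we have $\wt{\phi_j\ot\psi_l}=\wt\phi_j\boxtimes\wt\psi_l$. Evaluating on the two summands of $R_{S_j\boxtimes T_l}$, we find
$$d(\phi_j\ot\psi_l)=\sum_{i<j}(\wt\phi_i\boxtimes\wt\psi_l)\circ i_B(c_{ji})+\sum_{k<l}(\wt\phi_j\boxtimes\wt\psi_k)\circ i_A(c'_{lk}).$$
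Here $B$ is common to $S_j\boxtimes T_l$ and $S_i\boxtimes T_l$, while $A$ is common to $S_j\boxtimes T_l$ and $S_j\boxtimes T_k$. By \eqref{eq:spect}, the frame is normal.
\end{proof}

\subsection{Existence and uniqueness of the expansion}
The field $\MM$ is the directed union of the modules $\OO[1/g]$. By Theorem~\ref{thm:split}(a), the spaces $\FF_S(\OO[1/g])$ also form a directed family.

\begin{defn}
Let $\FF_S=\bigcup_g\FF_S(\OO[1/g])\subset\Hom_\C(E_S,\MM)$. For $S\neq\OO$, an element $\phi\in\FF_S$ is a {\bf simple fraction} of type $S$. If $D$ is a reduced operator of type $S$, then $\phi(D)\in\MM$ is a {\bf polar germ} of type $S$.
\end{defn}

In a basis of $E_S$, a simple fraction is a finite list of meromorphic germs $u_a$, a reduced operator is a list of differential operators $D_a$, and $\phi(D)=\sum_aD_au_a$.

\begin{theorem}\label{thm:laurent}
{\bf(Laurent expansions)} The map $\bigoplus_S\FF_S\ot S\to\MM$, $\phi\ot s\mapsto\wt\phi(s)$, is bijective, and the summand for $S=\OO$ has image $\OO$. For every nonzero $g\in\OO$ there are finitely many simple fractions $\phi_1,\dots,\phi_n$ with values in $\OO[1/g]$ such that each $f\in\OO[1/g]$ has a unique expression
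$$f=h+\sum_{j=1}^n\phi_j(D_j),$$
with $h$ holomorphic and $D_j$ a reduced operator of the same type as $\phi_j$.
\end{theorem}

\begin{proof}
The quotient $\OO[1/g]/\OO$ is supported on $\{g=0\}$, so $\OO$ has multiplicity one in $\OO[1/g]$. Hence $\FF_\OO=\FF_\OO(\OO)=\C\iota$. The second assertion is now \eqref{eq:split} for $N=\OO[1/g]$, and the first follows by taking the union over $g$.
\end{proof}

We also obtain a counterpart, for arbitrary poles, of the Non-holomorphicity Theorem of \cite[\S3]{GPZ}.

\begin{coro}
Let $\phi_1,\dots,\phi_n$ be simple fractions such that those of any given type are linearly independent, and let $D_j$ be a reduced operator of the same type as $\phi_j$. If $\sum_j\phi_j(D_j)$ is holomorphic, then every $D_j$ is zero.
\end{coro}

\begin{proof}
This follows from the injectivity of the map in Theorem~\ref{thm:laurent}.
\end{proof}

\section{Gradings by supports and by p-orders}\label{sec:grading}

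\subsection{The decomposition of the field of meromorphic germs}

\begin{defn}
For an irreducible analytic germ $Z\subset V$ and an integer $p\geq\codim Z$, let $\MM_Z^p$ be the span of the germs $\wt\phi(s)$, where $S$ has support $Z$, $\phi\in\FF_S$ and $s\in S^{p-\codim Z}$. We say that its elements are {\bf supported} on $Z$ and have {\bf p-order} $p$.
\end{defn}

\begin{theorem}\label{thm:main}
For every Hermitian space $V$ we have
$$\MM(V)=\bigoplus_Z\ \bigoplus_{p\geq\codim Z}\MM_Z^p.$$
The projections $P_Z^p$ and $P_Z=\sum_pP_Z^p$ have the following properties.
\begin{enumerate}
\item They are continuous, and $P_V=P_V^0$ has image $\OO$.
\item They are equivariant: $P^p_{kZ}(f\circ k^{-1})=(P_Z^pf)\circ k^{-1}$ for every unitary map $k$.
\item They create no poles: $P_Z^pf\in\DD f$. The projection $P_Z$ is nonzero on $\OO[1/g]$ exactly when $Z$ is the support of one of its finitely many composition factors.
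\item Let $g_1,\dots,g_m$ be the distinct irreducible factors of the denominator of $f$. Then $P_Z^pf$ is a sum of elements of $\MM_Z^p$ of the form $h/\prod_{i\in I}g_i^{s_i}$, where $h\in\OO$, $|I|\leq\codim Z$, and every $g_i$ with $i\in I$ vanishes on $Z$.
\item Let $V=A\oplus B$, $f\in\MM(A)$ and $f'\in\MM(B)$. Then
$$P^p_{Z\times Z'}(ff')=\sum_{a+b=p}P_Z^a(f)\,P_{Z'}^b(f')$$
for $Z\subset A$ and $Z'\subset B$, and all other components of $ff'$ vanish.
\item The germ \eqref{eq:gpz} lies in $\MM_Z^p$ with $Z=\{L_1=\dots=L_k=0\}$ and $p=s_1+\dots+s_k$. Hence on germs with linear poles the decomposition is that of \cite[Theorem 5.3]{GPZ}.
\end{enumerate}
\end{theorem}

\begin{proof}
The decomposition, (a) and (b) follow from Theorems~\ref{thm:split} and~\ref{thm:laurent}.

(c) If $N\subset\MM$ is a module, then $\FF_S(N)\subset\FF_S$, and $N$ is the image of $\bigoplus_S\FF_S(N)\ot S$. So $N$ is stable under every $P_Z^p$. Moreover $P_ZN\neq0$ exactly when $\FF_S(N)\neq0$ for some $S$ with support $Z$. We apply this to $\DD f$ and to $\OO[1/g]$.

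(d) Put $g_I=\prod_{i\in I}g_i$ and $N=\OO[1/(g_1\cdots g_m)]$. Let $N'$ be the sum of the modules $\OO[1/g_I]$ over the sets $I$ allowed in the statement. Let $\fp$ be the prime ideal of $Z$. In $\OO_\fp$, the $g_i$ that do not vanish on $Z$ are units. If $|I|>\codim Z=\dim\OO_\fp$, Grothendieck's vanishing theorem for local cohomology gives
$$\OO_\fp[1/g_I]\Big/\sum_{i\in I}\OO_\fp[1/g_{I\setminus i}]=H^{|I|}_{(g_i)_{i\in I}}(\OO_\fp)=0.$$
Therefore $(N/N')_\fp=0$, and $N/N'$ has no composition factor with support $Z$. Comparing dimensions gives $\FF_S(N')=\FF_S(N)$ whenever $S$ has support $Z$. So $P_Z^pf=\sum_If_I$ with $f_I\in\OO[1/g_I]$. We apply $P_Z^p$ once more and use (c).

(e) We have $\OO(A)[1/g]\boxtimes\OO(B)[1/g']=\OO(V)[1/(gg')]$. For $\phi\in\FF_S$ on $A$ and $\psi\in\FF_T$ on $B$, Theorem~\ref{thm:split}(b) gives $\phi\ot\psi\in\FF_{S\boxtimes T}$, and $\wt\phi(s)\,\wt\psi(t)=\wt{\phi\ot\psi}(s\ot t)$. Supports multiply, while codimensions and degrees add. Hence $\MM_Z^a\cdot\MM_{Z'}^b\subset\MM_{Z\times Z'}^{a+b}$.

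(f) For $I\subset\{1,\dots,k\}$ put
$$L_I=\prod_{i\in I}L_i,\qquad Z_I=\bigcap_{i\in I}\ker L_i,\qquad S_I=\OO(Z_I)\boxtimes\delta(Z_I^\perp).$$
The space $E_{S_I}$ is spanned by the standard generator $e_I$. The space $R_{S_I}$ is spanned by the $\partial_v\ot e_I$ with $v\in Z_I$ and the $L_i\ot e_I$ with $i\in I$. Define $\phi_I(e_I)=1/L_I$. In linear coordinates containing $L_1,\dots,L_k$, one sees that the $\phi_I$, listed by increasing $|I|$, form a frame of $\OO[1/(L_1\cdots L_k)]$. We claim that it is normal.

We have $d\phi_I=\sum_{i\in I}\wt\phi_{I\setminus i}\,c_i$, where $c_i\in C^1(S_I,S_{I\setminus i})$ sends $L_i\ot e_I$ to $e_{I\setminus i}$ and kills the other listed relations. The subspace $B=Z_I\oplus Z_{I\setminus i}^\perp$ is common to $S_I$ and $S_{I\setminus i}$, and $A=B^\perp$ is a line, with coordinate $t$ say. The relations coming from $B$ are spanned by those that $c_i$ was defined to kill. The complex $C^\bullet(\delta(A),\OO(A))$ is multiplication by $t$ on $\C\{t\}$, and it follows that $c_i=i_B(c)$ for a constant $c$. Now $G(\delta(A),\OO(A))$ is a complement of $t\,\C\{t\}$ invariant under rotations, so it consists of the constants. By \eqref{eq:spect}, $c_i\in G(S_I,S_{I\setminus i})$, which proves the claim.

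Take $I=\{1,\dots,k\}$, so that $Z_I=Z$. The orthogonality condition in \eqref{eq:gpz} says that the numerator $h$ lies in $\OO(Z)\subset\OO(V)$. Let $v_1,\dots,v_k$ be the basis of $Z^\perp$ dual to $L_1,\dots,L_k$. Then
$$D=h\,\partial_{v_1}^{s_1-1}\cdots\partial_{v_k}^{s_k-1}\ot e_I$$
is a reduced operator of degree $p-k$, and $\phi_I(D)$ is a nonzero constant multiple of \eqref{eq:gpz}.
\end{proof}

Taking $f'=1$ in (e) shows that the decomposition is compatible with adding variables. It therefore passes to the direct limits of spaces of germs used in \cite{GPZ}.

\begin{coro}
\begin{enumerate}
\item Let $\MM_-$ be the span of the polar germs. Then $\MM=\OO\oplus\MM_-$, and the projection $\pi_+=P_V$ satisfies $\pi_+(ff')=\pi_+(f)\,\pi_+(f')$ for all germs $f,f'$ in orthogonal variables.
\item If $g$ is a nonzero homogeneous polynomial, every $P_Z^p$ preserves the ring of rational functions $\C[V][1/g]$ and its grading by degree.
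\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main}(a) and (e). An element of $\OO[1/g]$ is a homogeneous rational function of degree $n$ exactly when $f(\zeta v)=\zeta^nf(v)$ for all $|\zeta|=1$. So (b) follows from Theorem~\ref{thm:main}(b) and (c).
\end{proof}

A support need not be a component of an intersection of polar hypersurfaces.

\begin{exam}
Let $q=z_1^2+\dots+z_4^2$ on $\C^4$. It is well known that $\DD q^{-2}/\DD q^{-1}\cong\delta(\C^4)$. Applying Theorem~\ref{thm:split}(a) to the quotient map, we see that $P_{\{0\}}(q^{-2})\neq0$. By equivariance, this germ is homogeneous of degree $-4$ and invariant under $O(4)$, so it is a multiple of $q^{-2}$. Thus $q^{-2}$ is supported at the origin, although $q$ is irreducible.
\end{exam}

\subsection{Limits of the theory}
For linear poles, the projections commute with constant vector fields. One might ask for this in general. One might also ask that they never raise the multiplicity of a factor in the denominator. Both requirements are impossible, whatever the construction.

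\begin{prop}
Let $x,y,z$ be part of an orthonormal system of coordinates on $V$, and put $Z=\{x=y=0\}$ and $g=y-xz$. Let $P\colon\MM\to\MM$ be any linear map that creates no poles and agrees with $P_Z$ on germs with linear poles.
\begin{enumerate}
\item The germ $P\big(1/(zx^2g)\big)$ is not of the form $h/(zx^2g)$ with $h\in\OO$.
\item If $P(1/g^2)=0$, then $P$ does not commute with $\partial_z$.
\end{enumerate}
\end{prop}

The hypothesis in (b) follows from property (c) of Theorem~\ref{thm:main}. Indeed $\{g=0\}$ is smooth, so $\OO[1/g]$ has no composition factor with support $Z$.

\begin{proof}
(a) Let
$$f=\frac1{zx^2g}=\frac1{zx^2y}+\frac1{xy^2}+\frac z{y^2g}.$$
The map $P$ kills the first term on the right and fixes the second. Hence $Pf-1/(xy^2)$ has no pole along $x=0$. If $Pf=h/(zx^2g)$, then $h-xzg/y^2$ vanishes to order two along $x=0$. So $\partial_xh=z/y$ on $x=0$, which is impossible for holomorphic $h$.

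(b) Let
$$f=\frac1{xg}=\frac1{xy}+\frac z{yg},$$
so that $\partial_zf=1/g^2$. If $P$ commutes with $\partial_z$, then $Pf$ is independent of $z$. It then has no pole along $g=0$, so $Pf\in\OO[1/x]$. But $Pf-1/(xy)$ has no pole along $x=0$. So the coefficient of $1/x$ in $Pf$ is $1/y$, a contradiction.
\end{proof}

Finally, the properties in Theorem~\ref{thm:main} do not single out one decomposition.

\begin{exam}\label{ex:choice}
Let $g=y-x^2-x^3$ on $\C^2$ and let $h\in\OO$. The simple module $S=\OO[1/g]/\OO$ is prime. A unitary map preserving the curve $g=0$ preserves its tangent line, so it is diagonal. Its entries $a,b$ satisfy $b=a^2=a^3$, so it is the identity. We may therefore take for $E_S$ the line spanned by the class $e$ of $1/g$, and for $G(S,\OO)$ any complement of $dC^0(S,\OO)$.

Let $\phi(e)=1/g-h$. Then $d\phi\in C^1(S,\OO)$ does not lie in $dC^0(S,\OO)$, since the torsion module $S$ does not embed in $\OO[1/g]$. Choose a complement containing $d\phi$. Then $(\iota,\phi)$ is a normal frame, and $\pi_+(1/g)=h$.
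\end{exam}

\end{document}
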